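\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LD}{\operatorname{LD}}
\newcommand{\RD}{\operatorname{RD}}

\title{Celluloids, Subdivisions of Root Polytopes, and Degree Bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galashin, Nenashev and Postnikov characterized the triangulations of a root
polytope by local axioms. We extend their theorem to all polyhedral
subdivisions. We then prove a sharp quadratic inequality whose case of
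equality is the hexagon axiom, so that this axiom may be replaced by the
injectivity of a degree map. As an application, we give an intrinsic
description of the bijections between lattice points of trimmed generalized
permutohedra that come from triangulations, answering a question of Postnikov.
\end{abstract}

\maketitle

\section{Introduction}

Subdivisions of $\Delta^{m-1}\times\Delta^{n-1}$ encode tropical hyperplane
arrangements~\cite{DS} and tropical oriented matroids~\cite{AD,Horn}. This
product is the case $G=K_{m,n}$ of the \emph{root polytope} $Q_G$ of a
connected bipartite graph $G$. Postnikov~\cite{Pos} showed that a
triangulation $\tau$ of $Q_G$ induces a bijection $\phi_\tau$ between the
lattice points of two polytopes $P_G^-$ and $P_{G^*}^-$, and he asked for an
intrinsic description of these bijections~\cite[Section~12]{Pos}.

Galashin, Nenashev and Postnikov~\cite{GNP} identified the triangulations of
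$Q_G$ with \emph{trianguloids}. These are defined by three elementary local
axioms and a fourth, the \emph{hexagon axiom}. They deduced that $\phi_\tau$
determines $\tau$, which Loho and Smith~\cite{LS} proved independently for
$K_{m,n}$. Later, Yao~\cite{Yao} related trianguloids for $K_{m,n}$ to several
systems of linkage axioms. Jiang, Yao, Yu and Zhang~\cite{JYYZ} identified
arbitrary subdivisions of $Q_G$ with generalized tropical oriented matroids.
Their axioms are global and include the compatibility of every pair of cells.
To our knowledge, local axioms have been available only for triangulations,
and Postnikov's question has remained open.

We strengthen the results of~\cite{GNP} in three ways, each valid for every
connected $G$. First, we define \emph{celluloids} by local axioms and show
that they are in bijection with \emph{all} subdivisions of $Q_G$, regular or
not (Theorem~\ref{thm:main}). Trianguloids are the case in which every cell is
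a tree. Second, we show that the hexagon axiom can be replaced by a single
numerical equation (Theorem~\ref{thm:ineq}). In particular, a pre-trianguloid
for $K_{m,n}$ is a trianguloid as soon as its trees have distinct right-degree
vectors. Third, we give a closed formula for a subdivision in terms of its
degree map (Theorem~\ref{thm:inverse}) and characterize the bijections
$\phi_\tau$ by the monotonicity of their coordinates (Theorem~\ref{thm:bij}).

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation. The results for $K_{m,n}$ are stated
in Section~\ref{sec:K} and compared with earlier work in
Section~\ref{sec:motivation}. Section~\ref{sec:G} gives the changes needed for
arbitrary $G$. The two directions of Theorem~\ref{thm:main} occupy
Sections~\ref{sec:to} and~\ref{sec:from}. The remaining theorems are proved in
Sections~\ref{sec:ineq} and~\ref{sec:bij}.

\section{Preliminaries}\label{sec:prelim}

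Fix a connected graph $G\subset K_{m,n}$ with left vertices $[m]$ and right
vertices $[\bar n]=\{\bar1,\dots,\bar n\}$. A subgraph $H\subset G$ always
contains all $m+n$ vertices and is regarded as a set of edges. Write $N_v(H)$
for the set of neighbors of $v$. For $i\in[m]$ we call $N_i(H)$ the $i$th
\emph{row} of $H$, and we put $N_S(H):=\bigcup_{i\in S}N_i(H)$. The function
$S\mapsto|N_S(H)|$ is submodular. For a vector $x$, let
$x(S):=\sum_{i\in S}x_i$, and let $|x|$ be the sum of all coordinates. The
vectors of left and right degrees of $H$ are $\LD(H)$ and $\RD(H)$.
Subtracting $1$ from each coordinate gives $\LD^-(H)$ and $\RD^-(H)$.

We use Hall's theorem in the following form. Let $J\subset[\bar n]$ and
$x\in\Z^m$ with $|x|=|J|$. The vertices of $J$ can be assigned to neighbors in
$H$, with $x_i$ of them assigned to $i$, if and only if
$x(S)\le|N_S(H)\cap J|$ for all $S\subset[m]$. (These inequalities force
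$x\ge0$.)

A \emph{semi-matching} is a subgraph in which every right vertex has degree
$1$. Set
\begin{align*}
A(H)&:=\{\LD(F)\mid F\subset H\text{ is a semi-matching}\},\\
B(H)&:=\{b\in\Z^m\mid b+e_i\in A(H)\text{ for all }i\in[m]\}\\
&\phantom{:}=\{b\in\Z^m\mid |b|=n-1,\ b(S)\le|N_S(H)|-1
 \text{ for all }S\ne\emptyset\}.
\end{align*}
Define $B^*(H)\subset\Z^n$ like $B(H)$, with the two sides exchanged. We
abbreviate $B:=B(G)$ and $B^*:=B^*(G)$; these are the sets of lattice points
of $P_G^-$ and $P_{G^*}^-$. The inequalities show that $B(H)=\emptyset$ when
$H$ is disconnected.

For $a\in A(H)$, let $H[a]$ be the union of all semi-matchings $F\subset H$
with $\LD(F)=a$. For a spanning tree $T$ and $i\in[m]$, let $T^i$ be the
semi-matching joining each right vertex to the next vertex on its path to $i$.
Then $\LD(T^i)=\LD^-(T)+e_i$. A subgraph of a forest is determined by its
degrees, so $T[\LD^-(T)+e_i]=T^i$.

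The \emph{root polytope} $Q_H\subset\R^{m+n}$ is the convex hull of the points
$e_i+e_{\bar j}$ for $(i,\bar j)\in H$. If $H$ has $r$ components, then
$\dim Q_H=m+n-1-r$. A \emph{subdivision} of $Q_G$ is a set $\Sigma$ of
connected subgraphs, called \emph{cells}, whose root polytopes cover $Q_G$ and
meet pairwise in common (possibly empty) faces. It is a \emph{triangulation}
if all cells are trees.

\begin{theorem}[{\cite[Lemmas 12.5--12.8 and Theorem 12.9]{Pos}}]
\label{thm:pos}
The simplices $Q_T$ of all spanning trees $T$ have the same volume. If $H$ is
connected and $\tau$ is a triangulation of $Q_H$, then $\LD^-:\tau\to B(H)$
and $\RD^-:\tau\to B^*(H)$ are bijections.
\end{theorem}

Hence $Q_H$ has normalized volume $|B(H)|=|B^*(H)|$. The next criterion is
standard. A \emph{weighting} of $H$ is a nonnegative function on $G$ supported
on $H$, and its degree at a vertex is the sum of its values on the incident
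edges.

\begin{lemma}\label{lem:face}
For $H,H'\subset G$ the following are equivalent.
\begin{enumerate}
\item $Q_H\cap Q_{H'}$ is a face of both polytopes.
\item If a weighting of $H$ and a weighting of $H'$ have the same degrees,
then both are supported on $H\cap H'$.
\item If a cycle is the union of matchings $M\subset H$ and $M'\subset H'$,
then it lies in $H\cap H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The smallest face of $Q_H$ containing a given point is spanned by the union of
the supports of the weightings that represent the point. So (2) says that
every common point has the same smallest face in $Q_H$ and in $Q_{H'}$, which
is equivalent to (1). Condition (3) is a special case of (2). It implies (2)
because an edge on which the two weightings differ lies on a cycle along which
their difference alternates in sign.
\end{proof}

Call $w:G\to\R$ \emph{generic} if distinct subgraphs have distinct total
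weights. Such a $w$ induces a regular triangulation $\tau_w(H)$ of $Q_H$ for
each connected $H$. We need two standard facts; see~\cite[Chapter~2]{DRS} for
regular subdivisions and refinements. The first also uses the total
unimodularity of bipartite incidence matrices.
\begin{itemize}
\item A subgraph $F\subset H$ with right degrees at most $1$ lies in a tree of
$\tau_w(H)$ if and only if it is the lightest subgraph of $H$ with its
degrees.
\item If $\Sigma$ is a subdivision of $Q_G$, then
$\bigcup_{H\in\Sigma}\tau_w(H)$ is a triangulation of $Q_G$.
\end{itemize}
The second fact and Theorem~\ref{thm:pos} give
\begin{equation}\label{eq:partition}
B=\bigsqcup_{H\in\Sigma}B(H),\qquad B^*=\bigsqcup_{H\in\Sigma}B^*(H).
\end{equation}
For $b\in B$, let $\HH_\Sigma(b)$ be the cell $H$ with $b\in B(H)$. The
\emph{degree map} of $\Sigma$ is
\[\phi_\Sigma:B\to\Z^n,\qquad\phi_\Sigma(b):=\RD^-(\HH_\Sigma(b)).\]
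For a triangulation $\tau$ this is Postnikov's bijection $\phi_\tau:B\to B^*$.

\section{Main results: the case $G=K_{m,n}$}\label{sec:K}

In this section $G=K_{m,n}$. Thus $B$ consists of the nonnegative integer
vectors with sum $n-1$, and $B^*$ of those with sum $m-1$.

\begin{definition}\label{def:pre}
A \emph{pre-celluloid} is a map $\HH$ from $B$ to the set of subgraphs of $G$
with the following properties, for all $b,b'\in B$.
\begin{enumerate}
\item[(C1)] $b\in B(\HH(b))$.
\item[(C2)] If $b+e_i=b'+e_k=a$, then $N_k(\HH(b'))=N_k(\HH(b)[a])$.
\item[(C3)] If $b+e_i=b'+e_k$ and $b'\in B(\HH(b))$, then $\HH(b')=\HH(b)$.
\end{enumerate}
The distinct values of $\HH$ are its \emph{cells}, and they form a set
$\Sigma(\HH)$.
\end{definition}

\begin{definition}\label{def:cell}
A pre-celluloid is a \emph{celluloid} if it satisfies the \emph{hexagon
axiom}:
\begin{enumerate}
\item[(C4)] Let $c+e_i,\,c+e_k,\,c+e_p\in B$, and write $H_q:=\HH(c+e_q)$. If
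$H_i,H_k,H_p$ are distinct and $N_p(H_i)\ne N_p(H_k)$, then
\[N_i(H_k)=N_i(H_p)\quad\text{and}\quad N_k(H_i)=N_k(H_p).\]
\end{enumerate}
\end{definition}

Each axiom involves at most three pairwise adjacent lattice points.

\begin{theorem}\label{thm:main}
Sending $\Sigma$ to $\HH_\Sigma$ gives a bijection from subdivisions of $Q_G$
to celluloids.
\end{theorem}

\begin{remark}\label{rem:trees}
If all cells are trees, then (C1) says that $\LD^-(\HH(b))=b$, and (C3) is
vacuous. Label the arrow $b\to b+e_i$ by $N_i(\HH(b))$. Axiom (C2) says that
the labels of the arrows entering $b+e_i$ form a semi-matching inside
$\HH(b)$. Thus we obtain axioms (T1)--(T3) of a \emph{pre-trianguloid}
in~\cite[Section~3]{GNP}. Conversely, the graphs of a pre-trianguloid are
shown there to be trees, so they form a pre-celluloid. Axiom (C4) becomes
their (T4). The tree case of Theorem~\ref{thm:main} is therefore their main
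theorem.
\end{remark}

Our second result gives two substitutes for the hexagon axiom. Here
$\|\cdot\|$ is the Euclidean norm.

\begin{theorem}\label{thm:ineq}
Every pre-celluloid $\HH$ satisfies
\begin{equation}\label{eq:ineq}
\sum_{H\in\Sigma(\HH)}\ \sum_{\beta\in B^*(H)}\|\beta\|^2\ \le\
\sum_{\beta\in B^*}\|\beta\|^2,
\end{equation}
and the following are equivalent:
\begin{enumerate}
\item $\HH$ is a celluloid;
\item the sets $B^*(H)$ for $H\in\Sigma(\HH)$ are pairwise disjoint;
\item equality holds in~\eqref{eq:ineq}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:inj}
A pre-celluloid whose cells are trees comes from a triangulation if and only
if these trees have pairwise distinct right-degree vectors.
\end{corollary}

We now turn to degree maps. For $b,b'\in B$, write $b\preceq_i b'$ if
$b'_k\le b_k$ for all $k\ne i$.

\begin{definition}\label{def:ascent}
Let $\phi:B\to\Z^n$ be any map. A point $b\in B$ is an
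\emph{$(i,\bar j)$-ascent} of $\phi$ if
$\phi_{\bar j}(b+e_i-e_k)>\phi_{\bar j}(b)$ for some $k$ with
$b+e_i-e_k\in B$. Put
\[\HH_\phi(b):=\{(i,\bar j)\in G\mid
\text{no $b'\succeq_i b$ is an $(i,\bar j)$-ascent of $\phi$}\}.\]
\end{definition}

Thus row $i$ of $\HH_\phi(b)$ lists the coordinates of $\phi$ that weakly
decrease throughout the sector $\{b'\mid b'\succeq_i b\}$.

\begin{theorem}\label{thm:inverse}
If $\Sigma$ is a subdivision of $Q_G$ and $\phi=\phi_\Sigma$, then
$\HH_\Sigma=\HH_\phi$. In particular, every subdivision is determined by its
degree map.
\end{theorem}

\begin{theorem}\label{thm:bij}
A bijection $\phi:B\to B^*$ equals $\phi_\tau$ for some triangulation $\tau$
of $Q_G$ if and only if the following hold for all $b,b'\in B$.
\begin{enumerate}
\item[(B1)] $\LD^-(\HH_\phi(b))\ge b$ and $\RD^-(\HH_\phi(b))\ge\phi(b)$,
coordinatewise.
\item[(B2)] If $b+e_i=b'+e_k$ with $i\ne k$, then
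$N_i(\HH_\phi(b))\cap N_k(\HH_\phi(b'))=\emptyset$.
\end{enumerate}
\end{theorem}

These conditions are read off from $\phi$ alone. The first asks for enough
pairs of a sector and a coordinate that decreases on it. The second forbids a
coordinate to decrease on two neighboring sectors of different directions.
Unlike (C1)--(C4) they are not local, since an ascent may lie far from $b$.

\section{Motivation}\label{sec:motivation}

Nothing in this section is used in the proofs.

\subsection{Tournaments}
Let $G=K_{m,2}$, so that $B=\{e_1,\dots,e_m\}$. Say that $k$ beats, ties with,
or loses to $i$ according as row $i$ of $\HH(e_k)$ is $\{\bar1\}$,
$\{\bar1,\bar2\}$, or $\{\bar2\}$. A pre-celluloid is then a partition of
$[m]$ into classes of tied players together with a tournament on the classes.
Axiom (C4) makes the tournament transitive. So Theorem~\ref{thm:main} recovers
the correspondence between subdivisions of a prism and ordered set partitions.

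When there are no ties, Theorem~\ref{thm:ineq} says that the transitive
tournaments are those with distinct scores, and also those that maximize the
sum of the squared scores. This goes back to Kendall and Babington
Smith~\cite{KBS}.

\subsection{Linkage}
The hexagon axiom resembles the three-element form of the linkage axiom for
matching fields~\cite{BZ}, which is equivalent to a certain union of matchings
being a tree. For $K_{m,n}$, the relation between linkage and trianguloids is
developed in~\cite{LS,Yao}. The graphs $L_u$ of Section~\ref{sec:ineq} are
modeled on these linkage trees. What we add is that they are always forests,
and that their total number of edges can be read from the degree map.

\subsection{Sectors}
For triangulations of $\Delta^{m-1}\times\Delta^{n-1}$, Loho and
Smith~\cite{LS} reconstruct $\tau$ from $\phi_\tau$ using a combinatorial
version of the sectors of a tropical hyperplane. In that setting, the
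inclusion $\HH_\tau(b)\subset\HH_{\phi_\tau}(b)$ follows from a monotonicity
lemma in~\cite[Section~2]{LS}, which suggested Definition~\ref{def:ascent}.

As an example, let $m=n=3$ and let $\phi$ be the identity. The edges missing
from $\HH_\phi(b)$ are the $(i,\bar i)$ with $b\ne2e_i$. Condition (B1) holds,
but (B2) fails at $b+e_i=(1,1,1)$. Hence the identity comes from no
triangulation.

\section{Main results: the case of arbitrary $G$}\label{sec:G}

For general $G$, some of the points $c+e_q$ may lie outside $B$ even when two
of them lie in $B$. This requires two changes.

\begin{definition}
A \emph{pre-celluloid} for $G$ satisfies (C1)--(C3) and the \emph{boundary
axiom}:
\begin{enumerate}
\item[(C0)] If $c+e_i,\,c+e_k\in B$ and $c+e_p\notin B$, then
$N_p(\HH(c+e_i))=N_p(\HH(c+e_k))$.
\end{enumerate}
It is a \emph{celluloid} if it also satisfies (C4).
\end{definition}

\begin{definition}
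Let $\preceq_i$ be the preorder on $B$ generated by the relations
$c+e_k\preceq_i c+e_p$, where both points lie in $B$ and either $p=i$ or
$c+e_i\notin B$. Define $\HH_\phi$ as in Definition~\ref{def:ascent}, using
this preorder.
\end{definition}

For $K_{m,n}$, axiom (C0) is vacuous and $\preceq_i$ is the order of
Section~\ref{sec:K}. For trees, (C0) and (C4) together make up axiom (T4$'$)
of~\cite{GNP}.

\begin{theorem}\label{thm:G}
With these definitions, Theorems~\ref{thm:main}, \ref{thm:ineq},
\ref{thm:inverse}, \ref{thm:bij} and Corollary~\ref{cor:inj} hold for every
connected $G\subset K_{m,n}$.
\end{theorem}

All proofs below are written in this generality.

\begin{remark}
Corollary~\ref{cor:inj} fails without (C0). Let $G$ consist of the two
$4$-cycles on $\{1,2,\bar1,\bar3\}$ and $\{3,4,\bar2,\bar3\}$. Delete from $G$
in turn the pairs of edges $\{1\bar1,3\bar2\}$, $\{1\bar1,4\bar3\}$,
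$\{2\bar3,3\bar3\}$ and $\{2\bar3,4\bar2\}$. The four resulting trees satisfy
(C1)--(C3) and have distinct right-degree vectors. However, the first and the
third violate Lemma~\ref{lem:face}(3).
\end{remark}

\section{From subdivisions to celluloids}\label{sec:to}

We begin with some consequences of Hall's theorem. The arguments with tight
sets are the usual ones for polymatroids; compare~\cite{Kal}.

\begin{lemma}\label{lem:hall}
Let $H\subset G$, and fix a generic $w$.
\begin{enumerate}
\item For $b\in B(H)$ and $\bar j\in[\bar n]$, there is $\Theta\subset H$ with
$\LD(\Theta)=b$ in which $\bar j$ is isolated and all other right vertices
have degree $1$. Consequently $N_i(H[b+e_i])=N_i(H)$.
\item Let $a\in A(H)$ and $a(S)=|N_S(H)|$, which holds in particular if
$a(S)=|N_S(G)|$. Consider $H[a]$ and the lightest semi-matching of $H$ with
left degrees $a$. Their rows indexed by $S$ depend only on $a|_S$ and on the
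rows of $H$ indexed by $S$.
\item Let $a=b+e_i$ with $b\in B$. The set $R(a):=\{k\mid a-e_k\in B\}$
satisfies $a(R(a))=|N_{R(a)}(G)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Hall's theorem to $[\bar n]\setminus\{\bar j\}$. Adding an edge
$(i,\bar j)\in H$ to $\Theta$ gives a semi-matching with left degrees $b+e_i$.

(2) A semi-matching with left degrees $a$ assigns exactly the vertices of
$N_S(H)$ to $S$. This part can be replaced by any other assignment of $N_S(H)$
to $S$ along edges of $H$ with degrees $a|_S$, leaving the rest unchanged.

(3) The nonempty sets $S$ with $a(S)=|N_S(G)|$ include $[m]$, and they all
contain $i$. By submodularity they are closed under intersection. We have
$a-e_k\in B$ exactly when $k$ lies in all of them, so $R(a)$ is the smallest
one.
\end{proof}

Suppose that $c\in\Z^m$ and that $P:=\{p\mid c+e_p\in B(H)\}$ is nonempty. The
\emph{blocks} of $(H,c)$ are the maximal sets $S\subset[m]$ with
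$c(S)=|N_S(H)|-1$.

\begin{lemma}\label{lem:blocks}\leavevmode
\begin{enumerate}
\item The blocks partition $[m]\setminus P$, and their neighborhoods in $H$
are pairwise disjoint.
\item If $p\in P$ and $k$ lies in the block $S$, then
$N_p(H[c+e_p+e_k])=N_p(H)\setminus N_S(H)$.
\item If $i$ and $k$ lie in different blocks, then $c+e_i+e_k\in A(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta(U):=|N_U(H)|-c(U)$. As $P\ne\emptyset$, we have $\delta(U)\ge1$
for $U\ne\emptyset$. Moreover, $k\notin P$ if and only if $k$ lies in a set
with $\delta=1$. If two sets with $\delta=1$ intersect, their union has
$\delta=1$ by submodularity. If they are disjoint but share a neighbor, the
same follows by counting. This proves (1). Hall's condition for $c+e_i+e_k$
can fail only on a set with $\delta=1$ containing both $i$ and $k$, which
proves (3).

In (2), every semi-matching with left degrees $c+e_p+e_k$ assigns all of
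$N_S(H)$ to $S$. This gives one inclusion. For the other, let
$\bar j\in N_p(H)\setminus N_S(H)$. Hall's condition for $c+e_k$ and
$[\bar n]\setminus\{\bar j\}$ can fail only on a set $U\ni k$ with
$\delta(U)=1$ and $\bar j\in N_U(H)$. Such a set would lie in $S$, so there is
none. Add $(p,\bar j)$ to the resulting assignment.
\end{proof}

We will also need the well-known exchange property of $B(H)$.

\begin{corollary}\label{cor:exchange}
If $b,b'\in B(H)$ and $b_k>b'_k$, then there is $i$ with $b_i<b'_i$ and
$b+e_i-e_k\in B(H)$.
\end{corollary}

\begin{proof}
Take $c=b-e_k$. Every block satisfies $b'(S)\le c(S)$, while $|b'|=|c|+1$. So
$b'_i>c_i$ for some $i\in P$, and $i\ne k$ because $b'_k\le c_k$.
\end{proof}

\begin{proposition}\label{prop:to}
If $\Sigma$ is a subdivision of $Q_G$, then $\HH:=\HH_\Sigma$ is a celluloid.
\end{proposition}

\begin{proof}
Axioms (C1) and (C3) follow from~\eqref{eq:partition}. By
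Lemma~\ref{lem:face},
\begin{equation}\label{eq:same}
H[a]=H'[a]\qquad\text{for $H,H'\in\Sigma$ and $a\in A(H)\cap A(H')$.}
\end{equation}
Together with Lemma~\ref{lem:hall}(1), this gives (C2). From now on write
$H_q:=\HH(c+e_q)$.

For (C0), let $S$ be the block of $(G,c)$ containing $p$, so that
$i,k\notin S$. Given $\bar j\in N_p(H_i)$, choose a semi-matching of $H_i$
with left degrees $c+e_i+e_p$ that contains $(p,\bar j)$; we explain below why
this is possible. Choose also a semi-matching of $H_k$ with left degrees
$c+e_k+e_p$. The parts of these two semi-matchings incident to $S$ both cover
$N_S(G)$ and have left degrees $(c+e_p)|_S$. By Lemma~\ref{lem:face},
$(p,\bar j)\in H_k$. The first choice is possible by Lemma~\ref{lem:hall}(1)
with $b=c+e_i$. Exchanging $i$ and $k$ completes the proof of (C0).

For (C4), put $H:=H_p$. Since the three cells are distinct, $i$ and $k$ lie in
blocks $S$ and $S'$ of $(H,c)$. By (C2) and Lemma~\ref{lem:blocks}(2),
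\[N_p(H_i)=N_p(H)\setminus N_S(H),\qquad
N_p(H_k)=N_p(H)\setminus N_{S'}(H).\]
These sets differ, so $S\ne S'$, and $c+e_i+e_k\in A(H)$ by
Lemma~\ref{lem:blocks}(3). Now
\[N_i(H_k)=N_i(H_k[c+e_i+e_k])=N_i(H[c+e_i+e_k])=N_i(H[c+e_i+e_p])=N_i(H).\]
The outer equalities are Lemma~\ref{lem:hall}(1), the second
is~\eqref{eq:same}, and the third is Lemma~\ref{lem:hall}(2) for the set $S$.
Symmetrically, $N_k(H_i)=N_k(H)$.
\end{proof}

\section{From celluloids to subdivisions}\label{sec:from}

As in~\cite[Section~7]{GNP}, we find a neighbor across each interior facet and
then compare volumes. Blocks take over the role played there by paths in a
tree.

\begin{lemma}\label{lem:part}
If $\HH$ is a pre-celluloid, then its cells are connected and
$\HH^{-1}(H)=B(H)$ for each cell $H$. In particular,
$\sum_{H\in\Sigma(\HH)}|B(H)|=|B|$.
\end{lemma}

\begin{proof}
Axiom (C1) gives connectivity and $\HH^{-1}(H)\subset B(H)$. By
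Corollary~\ref{cor:exchange}, any two points of $B(H)$ are joined within
$B(H)$ by steps $e_i-e_k$. Hence (C3) gives the reverse inclusion.
\end{proof}

\begin{lemma}\label{lem:facet}
Let $H$ be a cell of a celluloid $\HH$, and let $Q_F$ be a facet of $Q_H$ not
contained in the boundary of $Q_G$. Then $Q_F$ is a facet of $Q_{H'}$ for a
cell $H'$ lying on the opposite side of it.
\end{lemma}

\begin{proof}
\emph{Step 1: the facet gives a block.} The graph $F$ has two components. Let
$S\cup J$ be one of them, with $S\subset[m]$ and $J\subset[\bar n]$. The
function $h(x)=x(S)-x(J)$ defines the hyperplane of $Q_F$. Choose the
component so that $h\le0$ on $Q_H$. Then every edge of $H\setminus F$ joins
$[m]\setminus S$ to $J$. Since the facet is interior, $G$ has an edge
$(k,\bar l)$ with $k\in S$ and $\bar l\notin J$.

Let $F_0$ be a maximal forest in $F$, and put $c:=\LD^-(F_0)$. Adding
$(k,\bar l)$ to $F_0$ gives a spanning tree, so $c+e_k\in B$. Likewise
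$c+e_i\in B(H)$ for every edge $(i,\bar j)\in H\setminus F$. We have
$N_S(H)=J$ and $c(S)=|J|-1$. A nonempty set $U\subset[m]\setminus S$ meets
$c(U)+|U|$ edges of the forest $F_0$, so it has at least $c(U)+1$ neighbors
outside $J$. Therefore $S$ is a block of $(H,c)$.

\emph{Step 2: the choice of $H'$.} Let $\mathcal C$ be the set of cells
$\HH(c+e_q)$ with $c+e_q\in B$. For $X\in\mathcal C$, put
$P_X:=\{q\mid c+e_q\in B(X)\}$. By Lemma~\ref{lem:part}, this is the set of
$q$ with $\HH(c+e_q)=X$. For distinct $X,Y\in\mathcal C$, axiom (C2) and
Lemma~\ref{lem:blocks}(2) give
\begin{equation}\label{eq:row}
N_p(Y)=N_p(X)\setminus N_U(X)\qquad\text{for all }p\in P_X,
\end{equation}
where $U$ is any block of $(X,c)$ that meets $P_Y$.

For distinct $X,Y,Z\in\mathcal C$, say that $Z$ \emph{separates} $X$ from $Y$
if $N_p(X)\ne N_p(Y)$ for some $p\in P_Z$. Not being separated by $Z$ is an
equivalence relation on $\mathcal C\setminus\{Z\}$. By (C4), among three
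distinct cells at most one separates the other two.

Let $\mathcal C'$ consist of those $X\in\mathcal C\setminus\{H\}$ with
$N_p(X)=N_p(H)\setminus J$ for all $p\in P_H$. It contains $\HH(c+e_k)$
by~\eqref{eq:row}. Choose $H'\in\mathcal C'$ separated from $H$ by as few
cells as possible. We claim that this number is zero.

Suppose that $Z$ separates $H$ from $H'$. Then $H$ does not separate $Z$ from
$H'$, so $Z\in\mathcal C'$. Let $Y$ separate $H$ from $Z$. By (C4),
$Y\ne H'$. If $Y$ did not separate $H$ from $H'$, it would separate $Z$ from
$H'$. By (C4), $Z$ would then separate neither $H$ from $Y$ nor $Y$ from $H'$,
contrary to the choice of $Z$. So every cell separating $H$ from $Z$ also
separates $H$ from $H'$. Since $Z$ itself is counted only for $H'$, this
contradicts the minimality of $H'$.

\emph{Step 3: $H'$ is the required neighbor.} By the claim and (C0), the
graphs $H$ and $H'$ agree in all rows outside $P_H\cup P_{H'}$. By Step~1, $F$
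agrees with $H$ in all rows outside $P_H$. It agrees with $H'$ in the rows of
$P_H$, because $H'\in\mathcal C'$. Fix $i\in P_H$, let $S'$ be the block of
$(H',c)$ containing $i$, and put $J':=N_{S'}(H')$. By~\eqref{eq:row} with
$X=H'$ and $Y=H$, the graph $F$ is obtained from $H'$ by deleting all edges
between $P_{H'}$ and $J'$.

Distinct blocks have disjoint neighborhoods, so no edge of $F$ leaves
$S'\cup J'$. This set contains $i\notin S$ and misses $P_{H'}$. It is
therefore the component of $F$ complementary to $S\cup J$. Thus all edges of
$H'\setminus F$ join $S$ to $[\bar n]\setminus J$, and $h=1$ at the
corresponding vertices of $Q_{H'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map is well defined by Proposition~\ref{prop:to}, and it is injective
because $\Sigma(\HH_\Sigma)=\Sigma$. Let $\HH$ be a celluloid. It suffices to
show that $\Sigma:=\Sigma(\HH)$ is a subdivision, since (C1) then gives
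$\HH=\HH_\Sigma$. We identify cells with their polytopes and work in the
affine hull of $Q_G$.

Let $O$ be a convex open set meeting some member of a family
$\Sigma'\subset\Sigma$. Suppose that each interior facet of a member that
meets $O$ is shared with a member on its opposite side. Then $\Sigma'$ covers
$O\cap Q_G$. Indeed, join a generic point of $O\cap Q_G$ to a generic covered
point of $O$. The segment avoids all faces of codimension two and the boundary
of $Q_G$, so its covered part is both closed and open in it.

By Lemma~\ref{lem:facet} this applies to $\Sigma'=\Sigma$ and the whole space,
so the cells cover $Q_G$. Their volumes add up to that of $Q_G$ by
Lemma~\ref{lem:part}. Hence their interiors are disjoint.

Finally, let $x$ lie in the relative interior of $Q_H\cap Q_{H'}$ for two
cells $H,H'$. Let $E$ be the smallest face of $Q_H$ containing $x$, so that
$E\supset Q_H\cap Q_{H'}$. Let $\Sigma'$ consist of the cells having $E$ as a
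face. Any facet of such a cell through $x$ contains $E$, so the previous
argument shows that $\Sigma'$ covers a small neighborhood of $x$ in $Q_G$.
Since interiors are disjoint, $H'\in\Sigma'$. Thus $Q_H\cap Q_{H'}=E$ is a
face of both.
\end{proof}

\section{Proof of Theorem~\ref{thm:ineq}}\label{sec:ineq}

We first treat a pre-celluloid $b\mapsto T(b)$ whose cells are trees. Fix
$u\in\Z^m$ with $|u|=n+1$, and consider the graph with edge set
\[E_u:=\{\{i,k\}\subset[m]\mid i\ne k,\ u-e_i-e_k\in B\}.\]
Let $V_u$ be the set of endpoints of its edges. If $\{i,k\},\{p,q\}\in E_u$
and $p\notin\{i,k\}$, then Corollary~\ref{cor:exchange}, applied to
$u-e_i-e_k$, $u-e_p-e_q$ and the coordinate $p$, shows that $p$ is adjacent to
$i$ or to $k$. So $(V_u,E_u)$ is complete multipartite. Call its parts
\emph{classes}, and let $\kappa(u)$ be their number.

For $\{i,k\}\in E_u$, write $T_{ik}:=T(u-e_i-e_k)$. For a class $C$ and
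$p\in V_u\setminus C$, put
\[D(p,C):=N_p(T_{pk}),\qquad k\in C.\]
By (C0), this does not depend on $k$. By (C2),
\begin{equation}\label{eq:D}
D(p,C)=N_p(T_{ik}^{\,i})\qquad
\text{for all $k\in C$ and $i\in V_u\setminus C$.}
\end{equation}
In particular, for fixed $C$ the sets $D(p,C)$ are pairwise disjoint.

Call $\{i,k\}\in E_u$ a \emph{link} if $i$ and $k$ have a common neighbor in
$T_{ik}$. Let $L_u$ be the multigraph on the set of classes with one edge for
each link. Two vertices of a tree have at most one common neighbor, so
\begin{equation}\label{eq:count}
\sum_u|E(L_u)|=\sum_{b\in B}\sum_{\bar j}\binom{\deg_{\bar j}T(b)}{2}
=\frac12\sum_{b\in B}\bigl(\|\RD^-(T(b))\|^2+m-1\bigr).
\end{equation}

\begin{lemma}\label{lem:forest}
The multigraph $L_u$ is a forest. If $C$ and $C'$ are adjacent in $L_u$, then
\begin{equation}\label{eq:transport}
D(p,C)=D(p,C')\qquad\text{for all }p\in V_u\setminus(C\cup C').
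\end{equation}
\end{lemma}

\begin{proof}
Let $\{i,k\}$ be a link with $i\in C$, $k\in C'$ and common neighbor $\bar j$.
The semi-matchings $T_{ik}^{\,i}$ and $T_{ik}^{\,k}$ differ only at $\bar j$.
By~\eqref{eq:D}, this gives~\eqref{eq:transport}. It also shows that for
$i'\in C$ and $k'\in C'$, the set $D(i',C')\cap D(k',C)$ is empty unless
$(i',k')=(i,k)$. That set consists of the common neighbors of $i'$ and $k'$ in
$T_{i'k'}$. So $L_u$ has no parallel edges.

Suppose that $C_1,\dots,C_t$ is a cycle with $t\ge3$. The link between $C_1$
and $C_2$ provides $i\in C_1$, $k\in C_2$ and
$\bar j\in D(i,C_2)\cap D(k,C_1)$. Applying~\eqref{eq:transport} to the other
edges of the cycle, we get
\[D(i,C_2)=D(i,C_3),\qquad D(k,C_1)=D(k,C_t)=\dots=D(k,C_3).\]
Thus $\bar j$ lies in the disjoint sets $D(i,C_3)$ and $D(k,C_3)$, a
contradiction.
\end{proof}

Call $u$ \emph{active} if $\kappa(u)\ge3$ or if some pair in $E_u$ has a
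common neighbor in $G$. This depends only on $G$ and $u$. An inactive $u$ has
no links.

\begin{lemma}\label{lem:connected}
If the trees $T(b)$ form a triangulation and $u$ is active, then $L_u$ is
connected.
\end{lemma}

\begin{proof}
We first show that $u-e_p\in A(G)$ implies $p\in V_u$. Suppose not, and put
$a:=u-e_p$. Choose $\{i,k\}\in E_u$, with a common neighbor in $G$ if
$\kappa(u)=2$. Call $U$ \emph{tight} if $a(U)=|N_U(G)|$. A nonempty tight set
has $u(U)\ge|N_U(G)|$, so it meets every pair in $E_u$. Since $a-e_i$ and
$a-e_k$ are not in $B$, there are nonempty tight sets $S\not\ni i$ and
$S'\not\ni k$. Then $k\in S$, $i\in S'$, and any third class lies in
$S\cap S'$. We have
\[a(S)+a(S')=|N_{S\cup S'}(G)|+|N_S(G)\cap N_{S'}(G)|
\ge a(S\cup S')+|N_{S\cap S'}(G)|\ge a(S)+a(S').\]
So $S\cap S'$ is tight and $N_S(G)\cap N_{S'}(G)=N_{S\cap S'}(G)$. As
$S\cap S'$ misses $\{i,k\}$, it is empty. Hence there is no third class, and
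$i,k$ have no common neighbor in $G$. This is a contradiction.

Now take any $\{i,k\}\in E_u$, and let
$i=p_0,\bar j_1,p_1,\dots,\bar j_t,p_t=k$ be the path in $T_{ik}$. Starting
from $F_0:=T_{ik}^{\,k}$, obtain $F_s$ from $F_{s-1}$ by reassigning
$\bar j_s$ from $p_s$ to $p_{s-1}$. Then $\LD(F_s)=u-e_{p_s}$, so
$p_s\in V_u$. If $p_{s-1}$ and $p_s$ lie in different classes,
then~\eqref{eq:same} shows that $T_{p_{s-1}p_s}$ contains both $F_{s-1}$ and
$F_s$. So $\{p_{s-1},p_s\}$ is a link. Thus the classes of $i$ and $k$ are
connected in $L_u$.
\end{proof}

\begin{proposition}\label{prop:trees}
A pre-celluloid whose cells are trees satisfies~\eqref{eq:ineq}. If equality
holds, then its cells form a triangulation.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:forest}, the quantity~\eqref{eq:count} is at most
$\sum_{u\text{ active}}(\kappa(u)-1)$, a number depending only on $G$. By
Lemma~\ref{lem:connected}, any triangulation attains this bound. For a
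triangulation, $\RD^-(T(b))$ runs through $B^*$, so the bound equals
$\frac12\sum_{\beta\in B^*}(\|\beta\|^2+m-1)$. This proves~\eqref{eq:ineq}.

If equality holds, then $L_u$ is a tree for every active $u$. In the situation
of (C4), take $u=c+e_i+e_k+e_p$. The indices $i,k,p$ lie in three different
classes $C_i,C_k,C_p$, so $u$ is active. The hypothesis of (C4) reads
$D(p,C_k)\ne D(p,C_i)$. By~\eqref{eq:transport}, $C_p$ lies on the path from
$C_i$ to $C_k$ in $L_u$. Then $C_i$ is not on the path from $C_p$ to $C_k$, so
$D(i,C_p)=D(i,C_k)$. Likewise $D(k,C_p)=D(k,C_i)$. These are the conclusions
of (C4), and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Let $\HH$ be a pre-celluloid and let $w$ be generic. Let $T_w(b)$ be the tree
of $\tau_w(\HH(b))$ with $\LD^-(T_w(b))=b$. Then $T_w(b)^i$ is the lightest
semi-matching of $\HH(b)$ with left degrees $b+e_i$. We claim that $T_w$ is a
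pre-celluloid. Only (C2) and (C0) need to be checked.

Let $a=b+e_i=b'+e_k$. By (C2) for $\HH$, the graphs $\HH(b)[a]$ and
$\HH(b')[a]$ have the same rows indexed by $R(a)$. By
Lemma~\ref{lem:hall}(2) and~(3), so do their lightest semi-matchings
$T_w(b)^i$ and $T_w(b')^k$. Row $k$ gives (C2) for $T_w$.

In the situation of (C0), let $S$ be the block of $(G,c)$ containing $p$.
Every $q\in S$ has $c+e_q\notin B$, so $\HH(c+e_i)$ and $\HH(c+e_k)$ have the
same rows indexed by $S$. The vectors $c+e_i+e_p$ and $c+e_k+e_p$ agree on $S$
and have sum $|N_S(G)|$ there. By Lemma~\ref{lem:hall}(2), $T_w(c+e_i)^p$ and
$T_w(c+e_k)^p$ have the same row $p$. This is (C0) for $T_w$.

By Lemma~\ref{lem:part}, the trees $T_w(b)$ with $\HH(b)=H$ are exactly those
of $\tau_w(H)$. By Theorem~\ref{thm:pos}, the left side of~\eqref{eq:ineq} is
therefore the same for $\HH$ and for $T_w$. So the inequality follows from
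Proposition~\ref{prop:trees}.

The implication (1)$\Rightarrow$(2) follows from Theorem~\ref{thm:main}
and~\eqref{eq:partition}. If (2) holds, then the sets $B^*(H)$ partition
$B^*$, because their sizes add up to $|B|=|B^*|$. This gives (3).

Assume (3). By Proposition~\ref{prop:trees},
$\bigcup_{H\in\Sigma(\HH)}\tau_w(H)$ is a triangulation of $Q_G$ for
\emph{every} generic $w$. In particular, the cells cover $Q_G$. Suppose that
two cells violate Lemma~\ref{lem:face}(3). Then some cycle is a union of
matchings $M\subset H$ and $M'\subset H'$ with, say, $M\not\subset H'$. Choose
a generic $w$ close to $0$ on $M$, close to $1$ on $M'$, and close to $m+n$
elsewhere. Among the perfect matchings of the vertex set of the cycle, $M$ is
the lightest in $H$ and $M'$ is the lightest in $H'$. So both lie in trees of
the triangulation. By Lemma~\ref{lem:face} these trees contain the whole
cycle, which is absurd. Hence $\Sigma(\HH)$ is a subdivision, and (1) follows
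from (C1) and Proposition~\ref{prop:to}.
\end{proof}

\section{Proof of Theorems~\ref{thm:inverse} and~\ref{thm:bij}}\label{sec:bij}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Write $\HH:=\HH_\Sigma$. Fix $b\in B$ and $(i,\bar j)\in G$, and take
$\Theta\subset\HH(b)$ as in Lemma~\ref{lem:hall}(1).

Suppose first that $(i,\bar j)\in\HH(b)$. Let $b'=b+e_i-e_k\in B$ and
$(p,\bar j)\in\HH(b')$. The semi-matching $\Theta\cup\{(i,\bar j)\}$ has left
degrees $b'+e_k$, so it lies in $\HH(b')$ by~\eqref{eq:same}. Then
$\Theta\cup\{(p,\bar j)\}\subset\HH(b')$ has left degrees $b+e_p$, so it lies
in $\HH(b)$. Hence $N_{\bar j}(\HH(b'))\subset N_{\bar j}(\HH(b))$, and $b$ is
not an $(i,\bar j)$-ascent. By (C2) and (C0), the edge $(i,\bar j)$ belongs to
$\HH(b'')$ for every $b''\succeq_i b$. So no such $b''$ is an
$(i,\bar j)$-ascent either, and $(i,\bar j)\in\HH_\phi(b)$.

Now suppose that $(i,\bar j)\notin\HH(b)$, and put $I:=N_{\bar j}(\HH(b))$.
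Let $x$ be the weighting of $G$ equal to $1$ on
$\Theta\cup\{(k,\bar j)\mid k\in I\}$, to $n$ on $(i,\bar j)$, and to $0$
elsewhere. Its degree vector lies in the cone over $Q_{H'}$ for some cell
$H'$. By total unimodularity, some integer weighting $x'$ of $H'$ has the same
degrees. Choose one that minimizes $\|x-x'\|_1$.

Write $x-x'$ as a sum of cycles with alternating coefficients $\pm1$, without
cancellation. The negative edges of each cycle lie in $H'$. If $(i,\bar j)$ is
not a positive edge of the cycle, then its positive edges lie in $\HH(b)$. By
Lemma~\ref{lem:face} such a cycle lies in $H'$, and adding it to $x'$
contradicts minimality. So every cycle has $(i,\bar j)$ as a positive edge,
and its other edge at $\bar j$ is negative. Therefore
\begin{equation}\label{eq:gain}
x'(k,\bar j)\ge x(k,\bar j)\qquad\text{for all }k\ne i.
\end{equation}
Also $x'(i,\bar j)>0$, since $i$ has degree at least $n$ while the edges
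avoiding $\bar j$ have total weight $n-1$.

Let $\Theta'$ be the part of the support of $x'$ that avoids $\bar j$, and put
$b':=\LD(\Theta')$. By~\eqref{eq:gain}, $b'_k\le b_k$ for $k\ne i$. We have
$b'\in B$, because $b'(S)\le b(S)$ if $i\notin S$, and
$b'(S)\le|N_S(G)\setminus\{\bar j\}|=|N_S(G)|-1$ if $i\in S$. For each
$k\in I\cup\{i\}$, the semi-matching $\Theta'\cup\{(k,\bar j)\}\subset H'$ has
left degrees $b'+e_k$, so it lies in $\HH(b')$. Thus
$\phi_{\bar j}(b')>\phi_{\bar j}(b)$. By Corollary~\ref{cor:exchange}, one can
pass from $b$ to $b'$ within $B$ by steps $e_i-e_k$ with $k$ varying. One of
these steps starts at an $(i,\bar j)$-ascent, so
$(i,\bar j)\notin\HH_\phi(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
If $\phi=\phi_\tau$, then $\HH_\phi=\HH_\tau$ by Theorem~\ref{thm:inverse}. So
(B1) holds with equality. By (C2), the two sets in (B2) are different rows of
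one semi-matching, and hence are disjoint.

Conversely, assume (B1) and (B2). By the definition of $\HH_\phi$,
\begin{equation}\label{eq:mono}
b\preceq_k b'\quad\Longrightarrow\quad
N_k(\HH_\phi(b))\subset N_k(\HH_\phi(b')).
\end{equation}
This gives (C0) at once. Fix $b\in B$ and put $H:=\HH_\phi(b)$. For $i\in[m]$,
let $a:=b+e_i$ and $R_i:=R(a)$. The sets
\[D_k:=N_k(\HH_\phi(a-e_k)),\qquad k\in R_i,\]
are disjoint subsets of $N_{R_i}(G)$ by (B2), and $|D_k|\ge a_k$ by (B1). By
Lemma~\ref{lem:hall}(3), they partition $N_{R_i}(G)$ and $|D_k|=a_k$. Since
$a-e_k\preceq_k b$, we also have $D_k\subset N_k(H)$ by~\eqref{eq:mono}.
Taking $k=i$ for each $i$ shows that $\LD^-(H)=b$. So $H$ has $m+n-1$ edges.
As $|\phi(b)|=m-1$, condition (B1) now forces $\RD^-(H)=\phi(b)$.

Next we show that $b\in B(H)$. The function $g(U):=|N_U(H)|-b(U)$ is
submodular. The sets $D_k$ show that
\[g(U)\ge1\ \text{ if }i\in U\subset R_i,\qquad g(R_i)=1,\qquad
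N_{R_i}(H)=N_{R_i}(G).\]
Let $S$ be maximal among the nonempty sets on which $g$ is smallest. For
$i\in S$,
\[g(S\cup R_i)\le g(S)+g(R_i)-g(S\cap R_i)\le g(S),\]
so $R_i\subset S$. Hence $S=\bigcup_{i\in S}R_i$ and $N_S(H)=N_S(G)$. Since
$b\in B$, this gives $g(S)\ge1$. Thus (C1) holds. In particular $H$ is
connected, so it is a spanning tree, and (C3) is vacuous.

Since $a(R_i)=|N_{R_i}(G)|$, the part of $H^i$ incident to $R_i$ has the same
degrees as the subgraph $\{(k,\bar j)\mid k\in R_i,\ \bar j\in D_k\}$. Both
lie in the tree $H$, so they coincide. This is (C2).

We have shown that $\HH_\phi$ is a pre-celluloid whose cells are trees with
$\RD^-(\HH_\phi(b))=\phi(b)$. These vectors are distinct because $\phi$ is a
bijection. By Corollary~\ref{cor:inj}, the trees form a triangulation $\tau$,
and $\phi_\tau=\phi$.
\end{proof}

\end{document}
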